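\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\zero}{\hat{0}}
\newcommand{\one}{\hat{1}}
\newcommand{\rr}{\mathbf{r}}

\begin{document}

\title[Comodernistic lattices are $CL$-shellable]
{A short proof that comodernistic lattices are $CL$-shellable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schweig and Woodroofe proved that a finite lattice has a $CL$-labeling
if each of its intervals has a left-modular coatom. We give a short,
self-contained proof. We take one left-modular coatom $m$, put the
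largest label on the cover relations that leave $[\zero,m]$, and obtain
all other labels by induction. The labelings used before and after such
a cover relation need not be related in any way.

We also recover the description of the decreasing chains, and show by
example that the theorem fails if the integer labels are required to be
independent of the root.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A lexicographic labeling reduces many questions about the topology of a
poset to questions about words. For lattices, such labelings often come
from some form of modularity. Schweig and Woodroofe \cite{SW} found a
modularity condition that is strong enough to yield a $CL$-labeling, yet
holds for supersolvable lattices, duals of semimodular lattices, order
congruence lattices, $k$-equal partition lattices, and subgroup lattices
of solvable groups. The purpose of this note is to show that their
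theorem follows from a direct induction, using one coatom at a time.

Posets and lattices are finite throughout, and are not assumed to be
graded.

\subsection{Comodernistic lattices}

An element $m$ of a lattice is \emph{left-modular} if
$(x\vee m)\wedge y=x\vee(m\wedge y)$ for all $x<y$.

\begin{defn}[\cite{SW}]
A lattice is \emph{comodernistic} if each interval $[x,y]$ with $x<y$,
regarded as a lattice in its own right, has a left-modular coatom. The
dual of such a lattice is called \emph{modernistic}.
\end{defn}

The theorem to be proved is the following.

\begin{thm}[{Schweig and Woodroofe \cite[Theorem 1.2]{SW}}]\label{thm:main}
Every comodernistic lattice has a $CL$-labeling.
\end{thm}

A bounded poset with a $CL$-labeling has a shellable order complex
\cite[Theorem 5.8]{BW96}, and dualizing does not change the order
complex. Hence:

\begin{cor}[\cite{SW}]
Modernistic and comodernistic lattices have shellable order complexes.
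\end{cor}

\subsection{Comparison with earlier proofs}

The proof in \cite[Section 3]{SW} is built on \emph{sub-$M$-chains},
which are maximal chains in which each element is left-modular in the
interval below the next. For each element $x$ and each root of $x$, it
keeps a sub-$M$-chain of $[x,\one]$ together with a set of integer
indices. At each step upward, part of this chain is retained, and the
rest is rebuilt and reindexed. A lemma on the lengths of sub-$M$-chains
shows that the indices do not run out, and the increasing chains are
then found by projecting sub-$M$-chains to intervals. The later approach
of Li \cite{LiEL} also propagates sub-$M$-chains, and passes through
recursive atom orderings; see Remark~\ref{rem:Li}.

Our proof has no sub-$M$-chains, index sets, length lemma, or recursive
atom orderings. The observation that makes them unnecessary is that,
once a chain has left the interval below a left-modular coatom $m$, its
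labeling can start afresh. Left-modularity is used only once, to see
that $y$ covers $m\wedge y$ when $y\not\leq m$.

Several ingredients come from earlier work. The covering property just
mentioned is from \cite{SW}, as is the idea that a largest label forces
an increasing chain to pass through $m\wedge y$. The cover relations
that leave $[\zero,m]$ are those given the larger label by the
left-modular labeling for the chain $\zero<m<\one$, as studied by
Woodroofe \cite[Section 3]{W}. Labeling upper intervals recursively, one
root at a time, goes back to Bj\"orner and Wachs \cite{BW83}.

\subsection{Organization}

Section~\ref{sec:prelim} contains the definitions and two known
elementary lemmas, with their proofs. We prove Theorem~\ref{thm:main} in
Section~\ref{subsec:labeling}, and read off further properties of the
labeling in Section~\ref{subsec:details}. Section~\ref{sec:noEL}, which
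is independent of the proof, shows that dependence on the root cannot be
avoided.

\section{Preliminaries}\label{sec:prelim}

\subsection{$CL$-labelings and $EL$-labelings}

Let $P$ be a poset with least element $\zero$ and greatest element
$\one$. Its \emph{height} is the greatest number of cover relations on a
maximal chain. We write $x\lessdot y$ when $y$ covers $x$. A \emph{root}
of $x$ is a maximal chain $\rr$ of $[\zero,x]$, and $[x,y]_{\rr}$
denotes the interval $[x,y]$ equipped with this root.

A \emph{chain-edge labeling} gives an integer
$\lambda(x\lessdot y,\rr)$ for each cover relation $x\lessdot y$ and
each root $\rr$ of $x$. We obtain the \emph{word} of a maximal chain of
$[x,y]_{\rr}$ by reading its labels from the bottom up, extending the
root along the chain as we go. The chain is \emph{increasing} if its
word strictly increases, and \emph{decreasing} if its word weakly
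decreases.

\begin{defn}
A chain-edge labeling is a \emph{$CL$-labeling} if every rooted interval
has exactly one increasing maximal chain, and the word of this chain
strictly precedes the word of every other maximal chain in lexicographic
order. An \emph{$EL$-labeling} is a $CL$-labeling whose values do not
depend on the root.
\end{defn}

It is enough to compare first steps, as in
\cite[Proposition 2.5]{B80}.

\begin{lem}\label{lem:first}
A chain-edge labeling $\lambda$ is a $CL$-labeling if every rooted
interval $[x,y]_{\rr}$ with $x<y$ satisfies the following condition.
\begin{itemize}
\item[$(*)$] There is exactly one increasing maximal chain, and its
first step $x\lessdot c$ has
$\lambda(x\lessdot c,\rr)<\lambda(x\lessdot a,\rr)$ for every atom
$a\neq c$ of $[x,y]$.
\end{itemize}
\end{lem}

\begin{proof}
Follow the increasing chain of $[x,y]_{\rr}$ and any other maximal chain
until they first part, say at $z$. Their words agree up to $z$. The rest
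of the increasing chain is increasing on $[z,y]$, rooted by $\rr$ and
the shared segment. So by $(*)$ its next label is the smaller of the
two.
\end{proof}

\subsection{Left-modularity}

The only lattice-theoretic fact that we need is one direction of
\cite[Lemma 2.12]{SW}.

\begin{lem}\label{lem:cover}
If $m$ is a left-modular coatom and $y\not\leq m$, then
$m\wedge y\lessdot y$.
\end{lem}

\begin{proof}
Certainly $m\wedge y<y$. If $m\wedge y<z<y$, then $z\not\leq m$, so
$z\vee m=\one$. This gives the contradiction
$y=(z\vee m)\wedge y=z\vee(m\wedge y)=z$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{The $CL$-labeling}\label{subsec:labeling}

Let $L$ be a comodernistic lattice of height $n$. Choose a left-modular
coatom in each interval with more than one element, in any manner. We
define a chain-edge labeling $\lambda_L$ with values in $\{1,\dots,n\}$
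by recursion on $n$. If $n=0$, there is nothing to label. If $n>0$, then
each interval $I\neq L$ is comodernistic of smaller height, so
$\lambda_I$ is already defined and has all its values less than $n$.

\begin{defn}\label{def:labeling}
Let $m$ be the coatom chosen in $L$. Call $x\lessdot y$ an \emph{exit}
if $x\leq m$ and $y\not\leq m$. Set
\[
\lambda_L(x\lessdot y,\rr)=
\begin{cases}
\lambda_{[\zero,m]}(x\lessdot y,\rr) & \text{if } y\leq m,\\
n & \text{if } x\lessdot y \text{ is an exit},\\
\lambda_{[v,\one]}(x\lessdot y,\rr\cap[v,x]) & \text{if } x\not\leq m,
\end{cases}
\]
where in the last line $v$ is the least element of $\rr$ with
$v\not\leq m$.
\end{defn}

Since $v\neq\zero$, the last line refers to a proper interval. Thus
exits have label $n$, and all other labels are smaller. By
Lemma~\ref{lem:first}, the next statement implies
Theorem~\ref{thm:main}.

\begin{thm}\label{thm:labeling}
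The labeling $\lambda_L$ satisfies $(*)$ on every rooted interval
$[x,y]_{\rr}$ with $x<y$.
\end{thm}

\begin{proof}
We use induction on $n$. There are two cases.

\emph{Case} 1: $y\leq m$ or $x\not\leq m$. Then $[x,y]_{\rr}$ is labeled
as a rooted interval of $[\zero,m]$ or of $[v,\one]$ respectively, where
$v$ is determined by $\rr$. So $(*)$ holds by induction.

\emph{Case} 2: $x\leq m$ and $y\not\leq m$. Put $w=m\wedge y$, so that
$x\leq w\lessdot y$ by Lemma~\ref{lem:cover}. We may assume $x<w$, since
$(*)$ is trivial when $x\lessdot y$.

Every maximal chain of $[x,y]$ contains exactly one exit, and the exit
carries its largest label. So the chain is increasing if and only if the
exit comes last and the part before it is increasing. The only exit
ending at $y$ is $w\lessdot y$, because everything below both $m$ and
$y$ is below $w$. Hence the increasing maximal chains of $[x,y]_{\rr}$
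are precisely those of $[x,w]_{\rr}$ followed by $y$.

By Case 1 there is exactly one such chain. Its first label is less than
$n$, and is less than the label of $x\lessdot a$ for each other atom $a$
of $[x,w]$. Any remaining atom $a$ of $[x,y]$ has $a\not\leq m$, so
$x\lessdot a$ is an exit and has label $n$. This proves $(*)$.
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

\subsection{Further properties of the labeling}\label{subsec:details}

The applications in \cite{SW} make use of the decreasing chains. These
are easily read from Definition~\ref{def:labeling}; compare
\cite[Lemma 3.7]{SW}.

\begin{prop}\label{prop:decreasing}
Let $n>0$. A maximal chain of $L$ with first step $\zero\lessdot a$ is
decreasing if and only if $a\not\leq m$ and the rest of the chain is
decreasing for $\lambda_{[a,\one]}$. Consequently, the M\"obius function
of $L$ satisfies
\[
\mu(\zero,\one)=-\sum_{\zero\lessdot a,\ a\not\leq m}\mu(a,\one).
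\]
\end{prop}

\begin{proof}
The exit has a strictly larger label than any other step of the chain.
So the chain is decreasing if and only if the exit comes first and the
part after it is decreasing. The formula follows because, for any
$CL$-labeling, $\mu(\zero,\one)$ is the number of decreasing maximal
chains of even length minus the number of odd length
\cite[Proposition 5.7]{BW96}.
\end{proof}

The labeling of Schweig and Woodroofe never repeats a label along a
chain \cite[Lemma 3.6]{SW}. Ours may do so, but this is easily changed.

\begin{prop}\label{prop:distinct}
A comodernistic lattice of height $n$ has a $CL$-labeling with values in
$\{1,\dots,n\}$ in which no maximal chain repeats a label. If the
lattice is graded, then the word of every maximal chain is a
permutation.
\end{prop}

\begin{proof}
We modify the last line of Definition~\ref{def:labeling} at each stage
of the recursion. Suppose that $\rr$ reaches $v$ in $j$ steps. By
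induction these steps carry $j$ distinct labels, one of which is $n$.
The interval $[v,\one]$ has height at most $n-j$, so we may replace each
value $i$ of $\lambda_{[v,\one]}$ by the $i$th smallest of the $n-j$
unused labels. Then no label is repeated. The replacement preserves the
order of the labels and keeps them below $n$, so the proof of
Theorem~\ref{thm:labeling} still applies.
\end{proof}

\begin{example}
Let $L$ be the lattice of subsets of $\{1,2,3\}$. In each interval
$[S,T]$, choose the coatom that omits the largest element of
$T\setminus S$. The chains that add elements in the orders
\[
123,\quad 132,\quad 213,\quad 231,\quad 312,\quad 321
\]
receive from $\lambda_L$ the words
\[
123,\quad 131,\quad 213,\quad 231,\quad 312,\quad 321.
\]
The modification in Proposition~\ref{prop:distinct} turns $131$ into
$132$, and so gives the usual labeling of the Boolean lattice.
\end{example}

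\section{A comodernistic lattice with no $EL$-labeling}\label{sec:noEL}

One might hope to simplify Definition~\ref{def:labeling} further by
doing away with roots. Indeed, Schweig and Woodroofe ask in
\cite[Section 1.2]{SW} whether an $EL$-labeling always exists. With
integer labels, as used there and here, it does not.

\begin{prop}\label{prop:noEL}
There is a comodernistic lattice that has no $EL$-labeling by integers.
\end{prop}

\begin{proof}
We will use the converse of Lemma~\ref{lem:cover}, also from
\cite[Lemma 2.12]{SW}: a coatom $m$ is left-modular if
$m\wedge y\lessdot y$ for all $y\not\leq m$. Indeed, for $x<y$, both
$(x\vee m)\wedge y$ and $x\vee(m\wedge y)$ then equal $m\wedge y$ if
$x\leq m$, and both equal $y$ otherwise.

Let $U$ be the ten-element poset with cover relations
\[
x_i\lessdot p_i\lessdot q_i\lessdot b_i\lessdot t
\qquad\text{and}\qquad
x_i\lessdot a\lessdot b_i
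\qquad(i=1,2).
\]
Any two elements of $U$ have a join, since $x_1\vee x_2=a$, while the
elements above any one of $p_i,q_i,b_i,t$ form a chain ending at $t$.
The intervals of $U$ that are not chains are $[x_i,b_i]$, $[x_i,t]$ and
$[a,t]$. By the criterion above, they have left-modular coatoms $q_i$,
$b_i$ and $b_1$ respectively.

Let $L$ be the disjoint union of $U$ and the Boolean lattice of all
subsets of $U$, with the added relations $S<u$ whenever $u\in U$ is an
upper bound for $S\subseteq U$. Then $L$ is a lattice. Its least element
is $\emptyset$, joins within either part are unchanged, and $S\vee u$ is
the join in $U$ of $S\cup\{u\}$.

An interval of $L$ is Boolean, or is an interval of $U$, or has the form
$[S,u]$. To see that $L$ is comodernistic, it remains to treat the last
type. Write $D(v)=\{z\in U: z\leq v\}$, and note that $D(v)\lessdot v$
in $L$. The elements of $[S,u]$ not below the coatom $D(u)$ are those
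that belong to $U$, and each such element $v$ has
$D(u)\wedge v=D(v)\lessdot v$. So $D(u)$ is left-modular in $[S,u]$.

Now suppose that $\lambda$ is an $EL$-labeling of $L$, and let
$\{i,j\}=\{1,2\}$. The intervals $[x_i,q_i]$, $[p_i,b_i]$ and
$[x_i,b_j]$ are chains, and so must be increasing. The first two show
that $x_i\lessdot p_i\lessdot q_i\lessdot b_i$ is increasing, so that
$x_i\lessdot a\lessdot b_i$ is not. Together with the third, this gives
\[
\lambda(a\lessdot b_i)\leq\lambda(x_i\lessdot a)<\lambda(a\lessdot b_j).
\]
These inequalities cannot hold for both $i=1$ and $i=2$.
\end{proof}

\begin{rem}\label{rem:Li}
The obstruction here is that two roots force opposite orders on the
covers of $a$. Li used an obstruction of this kind in \cite{LiCL} to
find $CL$-shellable posets that are not $EL$-shellable.

In \cite{LiEL}, Li states that comodernistic lattices are
$EL$-shellable. The definition in the cited version of that paper
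differs from ours: labels lie in a partially ordered set, which
determines the (weakly) increasing chains, while words are compared in a
linear extension of that set. Our argument does not apply to such
labelings. It does show that Li's statement cannot hold in general with
totally ordered labels, whether chains are required to increase strictly
or weakly. Our example is not graded, and we make no claim about the
graded case.
\end{rem}

\begin{thebibliography}{9}

\bibitem{B80}
A.~Bj\"orner, \emph{Shellable and Cohen-Macaulay partially ordered
sets}, Trans. Amer. Math. Soc. \textbf{260} (1980), 159--183.

\bibitem{BW83}
A.~Bj\"orner and M.~L. Wachs, \emph{On lexicographically shellable
posets}, Trans. Amer. Math. Soc. \textbf{277} (1983), 323--341.

\bibitem{BW96}
A.~Bj\"orner and M.~L. Wachs, \emph{Shellable nonpure complexes and
posets. I}, Trans. Amer. Math. Soc. \textbf{348} (1996), 1299--1327.

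\bibitem{LiCL}
T.~Li, \emph{CL-shellable posets with no EL-shellings},
arXiv:1907.06833.

\bibitem{LiEL}
T.~Li, \emph{EL-shelling on comodernistic lattices}, arXiv:1907.06824.

\bibitem{SW}
J.~Schweig and R.~Woodroofe, \emph{A broad class of shellable lattices},
Adv. Math. \textbf{313} (2017), 537--563, arXiv:1604.03115.

\bibitem{W}
R.~Woodroofe, \emph{Chains of modular elements and shellability},
J. Combin. Theory Ser. A \textbf{119} (2012), 1315--1327,
arXiv:1104.0936.

\end{thebibliography}

\end{document}
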